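# A Short Proof of the Dichotomy for 3-Regular Bipartite Non-negative Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Fan and Cai that classifies $\operatorname{Holant}(f\mid =_3)$ for every nonnegative symmetric ternary signature $f$. The proof uses one ternary gadget, one interpolation and two cases. The gadget computes a sum of tensor cubes, so its contraction with any positive vector is positive definite, and no exceptional parameters arise.

## 1 Introduction

A Holant problem puts a variable on each edge of a graph and a constraint function on each vertex. It asks for the sum, over all assignments, of the product of the constraint values. Counting constraint satisfaction problems (#CSP) form the special case in which the graph is bipartite and one side carries equality functions. Boolean #CSP was classified by Dyer, Goldberg and Jerrum [5] for nonnegative weights, and by Cai, Lu and Xia [4] for complex weights.

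Fan and Cai [7] classified the problems with one nonnegative symmetric ternary constraint $f$ in which every variable occurs exactly three times. The obstacle here is that a gadget usable as a constraint has arity divisible by 3. They get around it by interpolating a rank one matrix, using one of its factors as a unary function, and disposing of the other factor in groups of three. The resulting binary function may be tractable when $f$ is not. Their proof therefore continues with a second interpolation, an analysis of two exceptional surfaces, and six further lemmas for signatures with zero entries. One of these lemmas relies on a separate chain of reductions for exact cover.

Later work enlarges the class of problems. Cai, Fan and Liu [2] allow rational weights of both signs, using computer algebra, and Cai and Fan [1] treat planar graphs. Liu [10] allows complex algebraic weights. His proof divides into cases by the order of an eigenvalue ratio, and takes the exact cover case from [7]. Li, Huang and Zheng [9] remove the symmetry assumption for nonnegative weights. We know their work through the account in [10].

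Our proof first replaces $f$ by a gadget $g$ that is a sum of cubes of nonnegative vectors. If $f$ is not on the tractable list, there are two possibilities.

- All entries of $g$ are positive. Then interpolation supplies a positive unary function, and *any* such function turns $g$ into a positive definite, hence hard, binary function.
- The signature $g$ is a weighted equality. Then it lets us copy variables, and a direct reduction applies. This case includes exact cover.

The only hardness result used is the theorem of Kowalczyk and Cai [8] on binary functions, which is also the starting point of [7].

Several ingredients are borrowed. The interpolation in Section 3 and the disposal in triples are due to Fan and Cai, and follow the method of Valiant and Vadhan (see [11]). We reprove the case we need. The gadget is the one called $G_4$ in [7], where it is applied only to $[1,a,1,a]$ and $[0,1,1,0]$. Repeating a constraint to raise it to a power is the thickening of Dyer and Greenhill [6]. Our contribution is to apply the gadget to every $f$ at the outset, and to observe that this removes the exceptional cases.

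The proof is complete at the end of Section 6. The Appendix, which is not needed for it, shows that the same idea handles any degree $d\ge3$ and any finite set of nonnegative functions, without using [8].

## 2 Preliminaries

A *signature* is a function of Boolean variables. A symmetric signature is written as the list of its values by Hamming weight, so $f=[x_0,x_1,x_2,x_3]$ means $f(i,j,k)=x_{i+j+k}$. It is *degenerate* if $f=u^{\otimes3}$ for a unary signature $u$. We call a signature, vector or matrix *positive* if all its entries are positive. As usual, weights are fixed real algebraic numbers and arithmetic is exact.

An instance of $\operatorname{Holant}(f\mid =_3)$ is a 3-regular bipartite multigraph with $f$ on the left hand side (LHS) and $(=_3)=[1,0,0,1]$ on the right hand side (RHS). We read RHS vertices as variables and LHS vertices as constraints. An instance is then a product of constraints $f$ in which **every variable occurs exactly three times**. Its value is the sum of this product over all Boolean assignments.

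**Theorem 1** (Fan and Cai [7]). *Let $f=[x_0,x_1,x_2,x_3]$ with all $x_i\ge0$. The problem $\operatorname{Holant}(f\mid =_3)$ is in FP in the following cases, and is #P-hard in all others.*

1. *$f$ is degenerate;*
2. *$x_1=x_2=0$;*
3. *$f=[c,0,c,0]$ or $f=[0,c,0,c]$ for some $c$.*

The algorithms are immediate. In case 1, each variable contributes a factor $u_0^3+u_1^3$. In case 2, a connected component with $k$ constraints contributes $x_0^k+x_3^k$. In case 3, an instance with $k$ constraints has value $c^k$ times the number of solutions of a linear system over $\mathbb F_2$.

For a symmetric binary signature $h$, the problem $\operatorname{Holant}(h\mid =_3)$ is to compute
$$Z_h(H)=\sum_{y:V(H)\to\{0,1\}}\ \prod_{uu'\in E(H)}h(y_u,y_{u'})$$
for a 3-regular multigraph $H$.

**Theorem 2** (Kowalczyk and Cai [8]). *Let $h=[h_0,h_1,h_2]$ with $h_0\ge0$, $h_1,h_2>0$ and $h_0h_2\ne h_1^2$. Then $\operatorname{Holant}(h\mid =_3)$ is #P-hard.*

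This is the main theorem of [8] applied to $[a,1,b]=h/h_1$. Every tractable pair listed there satisfies $ab=\pm1$ or $a=b=0$.

## 3 Interpolation From A Positive Signature

For a symmetric ternary signature $g$ and a vector $w=(w_0,w_1)$, let $g_w$ be the symmetric binary signature
$$g_w(i,j)=w_0\,g(i,j,0)+w_1\,g(i,j,1).$$

**Lemma 3.** *If $g$ is positive, then there is a positive vector $w$ such that*
$$\operatorname{Holant}(g_w\mid =_3)\le_T\operatorname{Holant}(g\mid =_3).$$

*Proof.* The $2\times2$ matrix $M(t,z)=g(t,z,z)$ is positive. By Perron's theorem it has real eigenvalues $\mu>|\lambda|$, and $\mu$ has a positive right eigenvector $v$ and a positive left eigenvector $w$. Scale them so that $w^{\mathsf T}v=1$, and put $P=vw^{\mathsf T}$ and $\rho=\lambda/\mu$. Then
$$M^s=\mu^s\bigl(P+\rho^s(I-P)\bigr)\qquad(s\ge1).\tag{1}$$

Let $H$ be a 3-regular multigraph. It has $3n$ edges for some $n$. Partition them arbitrarily into $n$ triples, and let $T(e)$ be the triple containing $e$. Take a variable $y_u$ for each vertex, $z_e$ for each edge, and $t_T$ for each triple. For a $2\times2$ matrix $N$, define
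$$\Phi(N)=\sum_{y,z,t}\ \prod_{e=uu'\in E(H)}g(y_u,y_{u'},z_e)\,N(t_{T(e)},z_e).$$

For $s\ge1$, the number $\Phi(M^s)$ is the value of an instance of $\operatorname{Holant}(g\mid =_3)$. To see this, expand each $M^s(t_{T(e)},z_e)$ as a chain of $s$ constraints $M(t,z)=g(t,z,z)$. Each of them uses its row variable once and its column variable twice. So each inner variable of a chain occurs $2+1$ times, each $z_e$ occurs $1+2$ times, and each $y_u$ and $t_T$ occurs three times.

The function $\Phi$ is a homogeneous polynomial of degree $3n$ in the entries of $N$. Hence $\varphi(\tau)=\Phi(P+\tau(I-P))$ has degree at most $3n$, and (1) gives
$$\Phi(M^s)=\mu^{3ns}\varphi(\rho^s).$$
If $\rho=0$, one oracle call gives $\varphi(0)$. Otherwise $0<|\rho|<1$, so $\rho,\rho^2,\dots,\rho^{3n+1}$ are distinct, and we obtain $\varphi(0)$ by interpolation. All numbers involved have polynomial size in a fixed number field.

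Finally, $P(t,z)=v_tw_z$. In $\Phi(P)$, the sum over $z_e$ turns $g$ into $g_w$, and the sum over $t_T$ gives $v_0^3+v_1^3>0$. Thus
$$\varphi(0)=\Phi(P)=(v_0^3+v_1^3)^n\,Z_{g_w}(H),$$
from which we recover $Z_{g_w}(H)$. ∎

## 4 A Basic Gadget

Given a nonnegative $f=[x_0,x_1,x_2,x_3]$, define
$$g(y_1,y_2,y_3)=\sum_{z,z'\in\{0,1\}}f(z,z',y_1)\,f(z,z',y_2)\,f(z,z',y_3).$$
The inner variables $z,z'$ occur three times each, and each $y_i$ occurs once. So we may use $g$ as a constraint in instances of $\operatorname{Holant}(f\mid =_3)$.

Let $r_k=(x_k,x_{k+1})$ for $k=0,1,2$, and let $(c_0,c_1,c_2)=(1,2,1)$. Since $f(z,z',\cdot)=r_{z+z'}$, we have
$$g=\sum_{k=0}^2c_k\,r_k^{\otimes3}.\tag{2}$$

**Lemma 4.** *If $f$ is not degenerate and $w$ is positive, then the matrix of $g_w$ is positive definite.*

*Proof.* The vectors $r_0,r_1,r_2$ span $\mathbb R^2$. Otherwise
$$x_0x_2=x_1^2,\qquad x_0x_3=x_1x_2,\qquad x_1x_3=x_2^2.$$
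These equations give $f=x_0[1,x_1/x_0]^{\otimes3}$ if $x_0>0$, and $f=x_3[0,1]^{\otimes3}$ if $x_0=0$. Both are degenerate.

By (2), every $\xi\in\mathbb R^2$ satisfies
$$\xi^{\mathsf T}g_w\,\xi=\sum_{k=0}^2c_k\,(w\cdot r_k)\,(\xi\cdot r_k)^2,$$
and all terms are nonnegative. If $\xi\ne0$, then $\xi\cdot r_k\ne0$ for some $k$. This $r_k$ is nonzero and nonnegative, so $w\cdot r_k>0$ and its term is positive. ∎

We now prove the hardness part of Theorem 1. Let $f$ be outside cases 1–3, so that $x_1>0$ or $x_2>0$. Exchanging the values 0 and 1 reverses $f$, and preserves both the value of every instance and the list of cases. We may therefore **assume $x_2>0$**.

## 5 Case $\neg(x_1=x_3=0)$

**Lemma 5.** *If $f$ is not degenerate, $x_2>0$, and $x_1,x_3$ are not both zero, then $\operatorname{Holant}(f\mid =_3)$ is #P-hard.*

*Proof.* One of $r_1=(x_1,x_2)$ and $r_2=(x_2,x_3)$ is positive, so $g$ is positive by (2). Lemma 3 gives a positive $w$ with
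$$\operatorname{Holant}(g_w\mid =_3)\le_T\operatorname{Holant}(g\mid =_3)\le_T\operatorname{Holant}(f\mid =_3).$$
The signature $g_w$ has positive entries, and its determinant is positive by Lemma 4. Theorem 2 applies. ∎

## 6 Case $x_1=x_3=0$

Here $x_0\ne x_2$, because $f$ is outside case 3.

**Lemma 6.** *If $f=[x_0,0,x_2,0]$ with $x_2>0$ and $x_0\ne x_2$, then $\operatorname{Holant}(f\mid =_3)$ is #P-hard.*

*Proof.* By (2), $g=[\alpha,0,0,\beta]$, where $\alpha=x_0^3+x_2^3>0$ and $\beta=2x_2^3>0$. Given a 3-regular multigraph $H$, we build an instance as follows.

For each vertex of $H$, give its three half-edges new pairs of variables $(p_1,q_1),(p_2,q_2),(p_3,q_3)$, and add the constraints
$$g(p_1,q_1,q_2)\,g(p_2,q_2,q_3)\,g(p_3,q_3,q_1).$$
For each edge of $H$, whose two halves carry $(p,q)$ and $(p',q')$, take a new variable $z$ and add the constraints
$$f(p,p',z)\,f(p,p',z)\,f(q,q',z).$$
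Each $p$ occurs $1+2$ times, each $q$ occurs $2+1$ times, and each $z$ occurs three times. So this is a valid instance.

The constraints at a vertex force its six variables to share a value $y$. They contribute $\alpha^3$ if $y=0$ and $\beta^3$ if $y=1$, that is, one factor $\alpha$ or $\beta$ per half-edge. An edge whose ends have values $y,y'$ contributes $\sum_zf(y,y',z)^3$, which is the binary signature $[x_0^3,x_2^3,x_2^3]$. The value of the instance is therefore $Z_h(H)$, where
$$h=[\,\alpha^2x_0^3,\ \ \alpha\beta x_2^3,\ \ \beta^2x_2^3\,].$$
We have $h_1,h_2>0$ and $h_0h_2-h_1^2=\alpha^2\beta^2x_2^3(x_0^3-x_2^3)\ne0$. Theorem 2 applies. ∎

Lemmas 5 and 6 complete the proof of Theorem 1.

**Remark.** Once every $g$ is expanded into three copies of $f$, each constraint in our reductions has three distinct variables. So the hardness in Theorem 1 holds even for simple bipartite graphs.

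## Appendix

We extend the argument to other degrees and to sets of signatures. This also gives a proof of Theorem 1 that does not use Theorem 2. The route to #CSP through weighted binary equalities is also taken in [9] for one ternary signature, and the use of inverses of gadgets follows [3, 6].

A nonnegative signature is of *product type* if it is a product of unary functions, binary equalities and binary disequalities. It is *pure affine* if it is a constant times the indicator of the solution set of a linear system over $\mathbb F_2$. Call a finite set $\mathcal F$ of nonnegative signatures *easy* if all its members are of product type or all are pure affine. Then $\#\mathrm{CSP}(\mathcal F)$, in which occurrences are unrestricted, is in FP if $\mathcal F$ is easy and is #P-hard otherwise ([5] for rational weights, [4] for algebraic weights).

**Theorem 7.** *Let $d\ge3$, and let $\mathcal F$ be a finite set of nonnegative signatures, of any arities and not necessarily symmetric. Then $\operatorname{Holant}(\mathcal F\mid =_d)$ is in FP if $\mathcal F$ is easy, and is #P-hard otherwise.*

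*Proof.* Only hardness needs proof. As in [7], a *straddled* signature is a $2\times2$ matrix whose row index is an LHS input and whose column index is an RHS input. Call a signature *available* if adding it to those obtained so far gives a Turing equivalent problem.

Suppose a straddled $M$ is available and has real eigenvalues $\mu>|\lambda|$. In any instance, substituting the chains $M^s$ and using (1) determines the polynomial $\varphi$, as in Lemma 3, or just $\varphi(0)$ if $\lambda=0$. Evaluating at $0$ shows that the projection $P$ is available. If $\lambda\ne0$, evaluating at $\mu/\lambda$ shows that $M^{-1}$ is available.

*Step 1: a sum of powers.* Since $\mathcal F$ is not easy, some $f\in\mathcal F$ is not a product of unary functions. So $f$ has a variable, say the last, for which the vectors $r_a=f(a,\cdot)$ span $\mathbb R^2$, where $a$ ranges over the assignments to the other variables. Taking $d$ copies of $f$ that share those other variables gives the LHS signature $g=\sum_ar_a^{\otimes d}$. If no $r_a$ is positive, then $g=[\alpha,0,\dots,0,\beta]$ with $\alpha,\beta>0$, and we go to Step 3.

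*Step 2: a weighted equality.* Otherwise $g$ is positive, and so is the straddled gadget $M(t,z)=g(t,z,\dots,z)$. Thus $P=vw^{\mathsf T}$ is available, with $v,w$ positive. Attaching $P$ to $d-2$ inputs of $g$ gives the LHS signature $h\otimes v^{\otimes(d-2)}$, where
$$h=\sum_a(w\cdot r_a)^{d-2}\,r_ar_a^{\mathsf T}.$$
The matrix $h$ has positive entries, and is positive definite as in Lemma 4.

Join one input of $h$ and the $d-2$ inputs $v$ to one $(=_d)$. This gives the straddled signature $hD$, where $D=\operatorname{diag}(v_0^{d-2},v_1^{d-2})$. It is positive and invertible, so its inverse is available. Since $(hD)^{-1}h=D^{-1}$, we obtain $D^{-1}\otimes v^{\otimes(d-2)}$ on the LHS.

Take $d$ copies of this last signature. Join one input of each $D^{-1}$ to a common $(=_d)$, and join the $d(d-2)$ inputs $v$ to $d-2$ further copies of $(=_d)$. The result is an LHS signature $[\alpha,0,\dots,0,\beta]$ with $\alpha,\beta>0$.

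*Step 3: reduction from #CSP.* Joining $d-1$ inputs of $[\alpha,0,\dots,0,\beta]$ to $(=_d)$ gives the straddled signature $\operatorname{diag}(\alpha,\beta)$. It is either scalar or has distinct positive eigenvalues, so its inverse is available. Applying this inverse to one input of $[\alpha,0,\dots,0,\beta]$ puts $(=_d)$ on the LHS.

The constraint $(=_d)(y,y',y'',\dots,y'')$, with new variables $y',y''$, uses one occurrence of $y$ and leaves $(d-1)+2$ free occurrences of copies of $y$. This is a net gain of $d$, so a variable may now occur any positive multiple of $d$ times. Repeating each constraint $d$ times then reduces $\#\mathrm{CSP}(\{f^d:f\in\mathcal F\})$ to our problem, where the powers are entrywise. Both tractable classes are closed under entrywise $d$-th roots. So this set is not easy, and the problem is #P-hard. ∎

To recover Theorem 1, let $f\ne0$ be symmetric and ternary. If $f$ is of product type and has a binary factor on two distinct variables, then by symmetry that relation holds for all three pairs on the support of $f$. It must therefore be equality, which is case 2. With no such factor, $f$ is degenerate. The symmetric affine subsets of $\mathbb F_2^3$ are the whole cube, the subsets of $\{000,111\}$, and the two parity classes. So a pure affine $f$ also falls under cases 1–3.

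## References

[1] J.-Y. Cai and A. Z. Fan. Planar 3-way edge perfect matching leads to a Holant dichotomy. arXiv:2303.16705, 2023.

[2] J.-Y. Cai, A. Z. Fan and Y. Liu. Bipartite 3-regular counting problems with mixed signs. arXiv:2110.01173, 2021.

[3] J.-Y. Cai, M. Kowalczyk and T. Williams. Gadgets and anti-gadgets leading to a complexity dichotomy. arXiv:1108.3383, 2011.

[4] J.-Y. Cai, P. Lu and M. Xia. The complexity of complex weighted Boolean #CSP. *J. Comput. Syst. Sci.* 80(1), 2014.

[5] M. Dyer, L. A. Goldberg and M. Jerrum. The complexity of weighted Boolean #CSP. *SIAM J. Comput.* 38(5):1970–1986, 2009.

[6] M. Dyer and C. Greenhill. The complexity of counting graph homomorphisms. *Random Structures and Algorithms* 17, 2000.

[7] A. Z. Fan and J.-Y. Cai. Dichotomy result on 3-regular bipartite non-negative functions. arXiv:2011.09110, 2020.

[8] M. Kowalczyk and J.-Y. Cai. Holant problems for regular graphs with complex edge functions. STACS 2010. arXiv:1001.0464.

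[9] Li, Huang and Zheng. Dichotomy for non-negative valued Holant problems on 3-regular bipartite graphs. Cited as described in [10, Section 1.4].

[10] Y. Liu. A dichotomy for cubic bipartite Holant problems with complex algebraic weights. arXiv:2609.33473, 2026.

[11] S. P. Vadhan. The complexity of counting in sparse, regular, and planar graphs. *SIAM J. Comput.* 31(2), 2001.
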